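\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unique continuation for water waves]{Unique Continuation for Gravity Water Waves from the Surface Elevation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the free surface of a two-dimensional gravity wave satisfying the Taylor condition follows a moving analytic curve on an open set of space-time, then it follows that curve along its whole length. In particular, an irrotational wave of finite energy whose elevation vanishes on an open set is at rest. No information about the velocity is used. The proof continues a Burgers equation from the surface into the fluid. A second argument shows that an irrotational wave whose observed profile is non-analytic on a set of positive measure is also determined by its elevation, and so is the bottom beneath it. Uniqueness for two arbitrary smooth waves is not obtained.
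\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how much of a gravity water wave is fixed by the height of its surface on a small open set of space-time. The basic question is whether a non-trivial wave can leave a piece of the surface undisturbed for a positive time. We answer it in two dimensions, with an arbitrary analytic curve in place of the undisturbed surface.

Non-local dispersive equations often have strong unique continuation properties. C.~E.~Kenig, G.~Ponce and L.~Vega \cite{KPV} proved that two solutions of the Benjamin--Ono equation which agree on an open set are identical. Further equations were treated in their work with D.~Pilod \cite{KPPV}. In these cases the observation provides both Cauchy data of an elliptic problem. The same happens for linear waves on deep water, whose elevation satisfies $\eta_{tt}+g|D|\eta=0$.

For nonlinear gravity waves, the earlier results known to us require the velocity of the fluid as well. A.~Kirkeby \cite{K} showed that a wave is trivial if the surface is flat on an open set for a short time \emph{and} the horizontal velocity vanishes there. M.~A.~Fontelos, R.~Lecaros, J.~C.~L\'opez-R\'ios and J.~H.~Ortega \cite{FLLO} identified the bottom from the elevation, its time derivative \emph{and} the velocity potential on the surface.

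The velocity cannot simply be read off from the elevation. On a horizontal piece of the surface, the equations say only that the horizontal velocity solves $u_t+uu_x=0$. Every analytic solution of this equation generates a local flow with a flat free surface. Local flows were constructed from their surface motion by F.~John \cite{J}, and flows governed by the complex Burgers equation were studied by E.~A.~Karabut and E.~N.~Zhuravleva \cite{KZ}. We use their idea of continuing the equation of motion of the surface particles into the complex domain. Our task is to show that such a local flow cannot be attached to any other surface.

Let $I$ be an open interval of time. By a \emph{wave} we mean an elevation $\eta\in C^1(I\times\R)$, together with a velocity $V=u+iv$ and a pressure $P$ which are of class $C^1$ in a layer
\[
\{(t,x,y):\ t\in I,\ \eta(t,x)-h(t,x)<y\le\eta(t,x)\},
\]
where $h$ is positive and continuous. They satisfy the Euler equations
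\begin{equation}\label{eq:euler}
V_t+uV_x+vV_y+ig=-(P_x+iP_y),\qquad u_x+v_y=0,\qquad v_x-u_y=\omega,
\end{equation}
with constants $g>0$ and $\omega\in\R$, and the boundary conditions
\begin{equation}\label{eq:bc}
\eta_t+u\eta_x=v,\qquad P=0\qquad\text{at }y=\eta(t,x).
\end{equation}
The wave is irrotational if $\omega=0$. We include in the definition the Taylor condition, in the weak form
\begin{equation}\label{eq:taylor}
P_y\ne0\qquad\text{at }y=\eta(t,x).
\end{equation}
The inequality $P_y<0$ is the standard hypothesis in the Cauchy theory. It holds automatically for irrotational Sobolev solutions in infinite depth or over a flat bottom \cite{W,La}. Nothing is assumed below the layer or as $x\to\pm\infty$.

A function $\gamma:I\times\R\to\R$ will be called an \emph{analytic profile} if, near each point of $I\times\R$, it extends to a $C^2$ function of $(t,\zeta)\in I\times\C$ which is holomorphic in $\zeta$. It need not be analytic in time, and it need not solve any equation. Our main result, Theorem~\ref{thm:main}, states that for every wave, every analytic profile and every non-empty open interval $J$,
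\[
\eta=\gamma\ \text{ on } I\times J\qquad\Longrightarrow\qquad \eta=\gamma\ \text{ on } I\times\R .
\]
Taking $\gamma=0$ removes the hypothesis on the velocity from Kirkeby's theorem in two dimensions. More generally, an irrotational finite energy wave with analytic profile is determined by its elevation on $I\times J$, among all irrotational finite energy waves over the same bottom.

We also treat the opposite situation. Theorem~\ref{thm:rough} shows that an irrotational wave of class $C^2$ is determined by its elevation on $I\times J$ if the observed profiles fail to be analytic on sets of positive measure. In that case the observation identifies compactly supported changes of the bottom as well. The two theorems do not exhaust all smooth waves, and the remaining case is described at the end of the paper.

Section~2 compares two flows under a common surface and proves the result for non-analytic profiles. In Section~3 we derive a Burgers equation along an analytic curve. In Section~4 this equation is continued into the fluid and used to prove the main theorem.

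Throughout, $z=x+iy$, and $D_t=\partial_t+u\partial_x+v\partial_y$ is the material derivative. The letter $C$ stands for constants that may differ between formulas.

\section{A uniqueness result for waves with non-analytic profiles}

We first collect some facts from complex analysis. By \eqref{eq:euler}, $\partial_{\bar z}\bar V=-i\omega/2$, so that
\begin{equation}\label{eq:w}
w=\bar V+\tfrac{i\omega}{2}\,\bar z
\end{equation}
is holomorphic in $z$. If a $C^1$ function of $(t,z)$ is holomorphic in $z$, then so is its $t$-derivative, by Morera's theorem. We shall also use the boundary uniqueness theorem \cite[Chapter~10]{D}: a function holomorphic in a Jordan domain with rectifiable boundary, continuous on the closure and zero on a boundary set of positive length, vanishes identically.

In this section all waves are irrotational, so $w=u-iv$. Given two of them, we write
\[
\delta=w_1-w_2,\qquad m=\tfrac12(w_1+w_2),
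\]
and we let $\tau\in\C$ be the unit tangent to the surface. The first equation in \eqref{eq:bc} reads $\Im\bigl(w_j(1+i\partial_x\eta_j)\bigr)=-\partial_t\eta_j$. Therefore
\begin{equation}\label{eq:real}
\delta\tau\ \text{ is real on the surface over any open set where }\eta_1=\eta_2.
\end{equation}

We say that a wave lies \emph{over the bottom} $\beta$ if it is defined in the whole region $\beta(x)<y\le\eta(t,x)$. Here either $\beta\equiv-\infty$, or $\beta<\eta$ is a bounded $C^1$ function and $V$ is continuous up to its graph and tangent to it. Such a wave has \emph{finite energy} if, for each $t$, the function $\eta(t,\cdot)$ is bounded and $V(t,\cdot)$ is square integrable. The following lemma is standard.

\begin{lemma}\label{lem:energy}
Two irrotational waves of finite energy over the same bottom, with $\eta_1=\eta_2$ on $I\times\R$, have the same velocity.
\end{lemma}

\begin{proof}
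Fix $t$, and let $\Psi$ be the imaginary part of a primitive of $\delta$. It is harmonic and $\nabla\Psi\in L^2$. By \eqref{eq:real} we may assume that $\Psi=0$ on the surface. If the depth is finite, $\Psi$ equals a constant $k$ on the bottom. Then $\int\Psi_y^2\,dy\ge k^2/(\eta-\beta)$ for every $x$, which forces $k=0$.

Hardy's inequality on vertical lines gives $\Psi/(\eta-y)\in L^2$. Let $\chi$ be a cut-off which equals $1$ for $|z|\le R$ and $0$ for $|z|\ge2R$, with $|\nabla\chi|\le C/R$. For large $R$, Caccioppoli's inequality yields
\[
\iint\chi^2|\nabla\Psi|^2\le4\iint|\nabla\chi|^2\Psi^2\le C\iint_{|z|\ge R}\frac{\Psi^2}{(\eta-y)^2}.
\]
The right-hand side tends to zero, so $\delta=0$.
\end{proof}

The next proposition shows that only an analytic surface can carry two different flows. Its proof uses H.~Lewy's device \cite{Le} of solving a boundary relation as an ordinary differential equation in the complex domain. A wave is said to be of class $C^2$ if $\eta$ and $V$ are $C^2$ up to the surface.

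\begin{proposition}\label{prop:two}
Let two irrotational waves of class $C^2$ have the same elevation $\eta$ on $I\times J$. If their velocities differ at the surface point above $(t_0,x_0)\in I\times J$, then $\eta(t_0,\cdot)$ is real analytic near $x_0$.
\end{proposition}

\begin{proof}
We work near $t_0$ and $z_0=x_0+i\eta(t_0,x_0)$, where $\delta\ne0$. The mean velocity $\bar m$ satisfies the first condition in \eqref{eq:bc}, so the surface is made of its trajectories. Let $z(t)$ be the one through $z_0$, and put
\[
\theta(t,z)=\int_{z(t)}^z\delta(t,z')\,dz'.
\]
By \eqref{eq:real}, $\theta$ is real on the surface. Hence so is $\theta_t+\bar m\delta$, its derivative along these trajectories.

Subtract the Bernoulli laws of the two flows. Since $\frac12|w_1|^2-\frac12|w_2|^2=\Re(\bar m\delta)$, we find that $\Re(\theta_t+\bar m\delta)$ depends only on $t$ on the surface. It vanishes at $z(t)$, because $\theta(t,z(t))=0$. Thus the holomorphic function $M=-\theta_t/\delta$, which is $C^1$ up to the surface, satisfies
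\begin{equation}\label{eq:M}
M=\bar m\qquad\text{on the surface.}
\end{equation}
Set $\D=\partial_t+M\partial_z$. The functions $\D m$ and $\D M$ are holomorphic and continuous up to the surface. There they are the derivatives of $m$ and $M$ along the trajectories of $\bar m$, so \eqref{eq:M} gives $\overline{\D m}=\D M$ on the surface.

The pressures are constant along the surface, and so by \eqref{eq:euler}
\[
\Re\bigl[(\partial_tw_j+\bar w_j\partial_zw_j-ig)\tau\bigr]=0,\qquad j=1,2.
\]
We add these two equations and use $\bar w_1\partial_zw_1+\bar w_2\partial_zw_2=2\bar mm_z+\frac12\bar\delta\delta_z$. With $\ell$ denoting arc length, the result is
\[
(\D m-ig)\tau+(\D M+ig)\bar\tau+\frac14\frac{d}{d\ell}|\delta|^2=0 .
\]
Put $Y=|\delta|^2$ on the surface. By \eqref{eq:real}, $\bar\tau^2=\delta^2/Y$. Dividing by $\tau$, we obtain along the surface
\begin{equation}\label{eq:Y}
\frac{dY}{dz}=-4(\D m-ig)-\frac{4(\D M+ig)\delta^2}{Y}.
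\end{equation}

Now fix $t=t_0$ and let $G=\{|x-x_0|<\varepsilon,\ \eta-\varepsilon<y<\eta\}$. Each point of $\overline G$ is joined to $z_0$ in $\overline G$ by a path of length at most $C\varepsilon$. For small $\varepsilon$, the integral form of \eqref{eq:Y}, with the value $Y_0=|\delta(z_0)|^2$ at $z_0$, is therefore a contraction on the set of functions which are holomorphic in $G$, continuous on $\overline G$ and within $Y_0/2$ of $Y_0$. Its fixed point $\widetilde Y$ equals $Y$ on the surface, by uniqueness for \eqref{eq:Y} along that arc.

It follows that $S(z)=\bar z_0+\int_{z_0}^z\delta^2/\widetilde Y$ is holomorphic in $G$ and $C^1$ on $\overline G$, and that $S=\bar z$ on the surface. The function $\zeta=(z+S)/2$ equals $x$ on the surface. Its derivative there is $(1+\bar\tau^2)/2\ne0$, since the tangent is not vertical. The local inverse $z(\zeta)$ is thus holomorphic on one side of a real interval around $x_0$, and $(z(\zeta)-\zeta)/i$ has the real boundary values $\eta(t_0,\zeta)$. The Schwarz reflection principle completes the proof.
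\end{proof}

\begin{theorem}\label{thm:rough}
Let two irrotational waves of class $C^2$ have the same elevation $\eta$ on $I\times J$. Suppose that, for a dense set of $t\in I$, the points of $J$ at which $\eta(t,\cdot)$ is not real analytic form a set of positive measure. Then $\eta_1=\eta_2$ on $I\times\R$, and the velocities agree near the surface.

If in addition the waves lie over finite bottoms $\beta_1,\beta_2$ which agree outside a bounded interval, then $\beta_1=\beta_2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:two} and boundary uniqueness, $\delta$ vanishes in the common layer over $J$ for a dense set of times. By continuity it does so for all $t\in I$, and then so does $\delta_t$.

Fix $t$ and $x_1\in J$. Suppose that the maximal interval containing $J$ on which $\eta_1(t,\cdot)=\eta_2(t,\cdot)$ has a finite right endpoint $x_0$. Put $\eta_*=\min(\eta_1,\eta_2)$. For small $\varepsilon$, the connected region
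\[
x_1<x<x_0+\varepsilon,\qquad \eta_*-\varepsilon<y<\eta_*
\]
lies in both layers. The holomorphic functions $\delta$ and $\delta_t$ vanish in it. By \eqref{eq:euler} the pressures have the same gradient there, and by \eqref{eq:bc} they are equal.

If $\eta_1(t,x)<\eta_2(t,x)$ for some $x$ close to $x_0$, then $P_2(t,x,\cdot)$ vanishes at both heights. This is impossible by \eqref{eq:taylor} and Rolle's theorem. The opposite inequality is excluded in the same way, which contradicts the choice of $x_0$. The same argument applies to the left of $J$. Hence $\eta_1=\eta_2$, and $\delta=0$ near the whole surface.

For the last statement we use a maximum principle argument, in the spirit of \cite{FLLO}. By analytic continuation, $w_1=w_2$ above both bottoms. Suppose that $\beta_1>\beta_2$ on a bounded interval, with equality at its ends. The stream function of the second wave is constant on the boundary of the region enclosed by the two bottoms over this interval, hence throughout the region. Thus $w_2\equiv0$ for every $t$. Then $\nabla P_2=(0,-g)$ and the surface is horizontal, contrary to the hypothesis.
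\end{proof}

\section{The Burgers equation along an analytic curve}

From now on we consider one wave, with arbitrary constant vorticity, and one analytic profile $\gamma$. For $\zeta=\xi+is$ close to the real axis put
\[
Z(t,\zeta)=\zeta+i\gamma(t,\zeta),\qquad Z^*(t,\zeta)=\zeta-i\gamma(t,\zeta).
\]
Then $\overline{Z(t,\zeta)}=Z^*(t,\bar\zeta)$ and $Z_\zeta Z^*_\zeta=1+\gamma_\zeta^2\neq0$. The substitution $z=Z(t,\zeta)$ is a local conformal change of coordinates, in which the graph of $\gamma$ becomes the line $s=0$. We regard $V$, $w$ and $P$ as functions of $(t,\zeta)$.

In these coordinates a fluid particle moves with velocity
\[
D_t\zeta=c:=\frac{V-Z_t}{Z_\zeta}.
\]
The function $\bar c$ is not holomorphic, but it is close to one that is. Define
\begin{equation}\label{eq:U}
U=\frac{w-\frac{i\omega}2Z^*-Z_t^*}{Z^*_\zeta}.
\end{equation}
This function is holomorphic in $\zeta$ in the fluid and $C^1$ up to the surface. By \eqref{eq:w},
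\begin{equation}\label{eq:Vbar}
\bar V=Z^*_t+UZ^*_\zeta+\tfrac{i\omega}2\bigl(Z^*(t,\zeta)-Z^*(t,\bar\zeta)\bigr).
\end{equation}
On the other hand, $\bar V=Z_t^*(t,\bar\zeta)+\bar c\,Z^*_\zeta(t,\bar\zeta)$. The derivatives of $\gamma$ of order at most two are continuous, and holomorphic in $\zeta$. They are therefore Lipschitz in $\zeta$, locally uniformly in $t$. Comparing the two expressions for $\bar V$, we get
\begin{equation}\label{eq:cU}
c=\bar U+O(|s|)
\end{equation}
locally uniformly, up to the surface.

For a complex number $b$ set
\[
Q(t,\zeta,b)=\gamma_{tt}+2b\gamma_{t\zeta}+b^2\gamma_{\zeta\zeta},\qquad
F(t,\zeta,b)=-\frac{\gamma_\zeta\,(g+Q)}{1+\gamma_\zeta^2}.
\]
Both functions are holomorphic in $(\zeta,b)$ and real for real arguments. They satisfy
\begin{equation}\label{eq:normal}
FZ_\zeta+iQ+ig=iZ_\zeta\,\frac{g+Q}{1+\gamma_\zeta^2}.
\end{equation}
For real arguments, $F$ is the horizontal acceleration of a bead sliding without friction on the moving curve with horizontal velocity $b$.

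\begin{proposition}\label{prop:burgers}
Suppose that $\eta=\gamma$ on an open subset of $I\times\R$. At the corresponding points of the surface, $U$ is real and
\begin{equation}\label{eq:burgers}
U_t+UU_\zeta=F(t,\zeta,U).
\end{equation}
\end{proposition}

\begin{proof}
At these points $s=0$, and $v=\gamma_t+u\gamma_\zeta$ by \eqref{eq:bc}. Hence $c=u$, and $U=u$ by \eqref{eq:cU}. Differentiating $V=Z_t+UZ_\zeta$ along the surface particles gives
\[
D_tV=(U_t+UU_\zeta)Z_\zeta+iQ(t,\zeta,U).
\]
By \eqref{eq:normal} it follows that
\[
\Re\frac{D_tV+ig}{Z_\zeta}=U_t+UU_\zeta-F(t,\zeta,U).
\]
The left-hand side vanishes, because $D_tV+ig=-(P_x+iP_y)$ is normal to the surface while $Z_\zeta$ is tangent to it.
\end{proof}

\section{Continuation of the free surface}

\subsection{Choice of coordinates}
Assume that $\eta=\gamma$ on $I\times J$, and let $\OO$ be the interior of the set $\{\eta=\gamma\}$ in $I\times\R$. Fix $t_0\in I$ and $x_1\in J$, and let
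\[
x_0=\sup\bigl\{x>x_1:\ \{t_0\}\times[x_1,x)\subset\OO\bigr\}.
\]
We suppose that $x_0<\infty$, so that $(t_0,x_0)\notin\OO$, and we shall reach a contradiction.

In the coordinates of Section~3 the surface is the zero set of the $C^1$ function
\[
H(t,\xi,s)=\Im Z(t,\xi+is)-\eta\bigl(t,\Re Z(t,\xi+is)\bigr).
\]
For $t=t_0$, $s=0$ and $\xi\in[x_1,x_0]$ we have $H=0$ and $H_s=1+\eta_x\gamma_x=1+\gamma_x^2$. By compactness we can choose first $\varepsilon>0$ and then $\varepsilon'>0$ such that the following hold on the box
\[
B=\{|t-t_0|\le\varepsilon',\ \ x_1-\varepsilon'\le\xi\le x_0+\varepsilon',\ \ |s|\le\varepsilon\}.
\]
The extension of $\gamma$ is defined near $B$ and satisfies $1+\gamma_\zeta^2\ne0$. We have $H_s\ge1/2$ and $|H(t,\xi,0)|<\varepsilon/4$. The points of $B$ with $H\le0$ are mapped by $Z$ into the fluid layer.

Consequently, within $B$ the surface is a $C^1$ graph
\[
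s=N(t,\xi),\qquad |N|<\varepsilon/2,
\]
and the fluid is the compact set $B_-=B\cap\{s\le N\}$. Since $H(t,\xi,0)=\gamma(t,\xi)-\eta(t,\xi)$, our goal is to prove that $N$ vanishes near $(t_0,x_0)$.

\begin{lemma}\label{lem:cont}
Equation \eqref{eq:burgers} holds everywhere in $B_-$.
\end{lemma}

\begin{proof}
Fix $t$. The function $U_t+UU_\zeta-F(t,\zeta,U)$ is holomorphic in the connected domain
\[
x_1-\varepsilon'<\xi<x_0+\varepsilon',\qquad -\varepsilon<s<N(t,\xi),
\]
and continuous on its closure. As $(t,x_1)\in I\times J$, the boundary of this domain contains a real interval around $x_1$. The function vanishes on that interval by Proposition~\ref{prop:burgers}, and hence it vanishes identically.
\end{proof}

In particular, \eqref{eq:burgers} holds on the part of the surface which is not yet known to lie on the curve.

\subsection{Computation of the acceleration}
Write
\[
U=b+i\rho,\qquad e=|s|+|\rho|,
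\]
with $b$ and $\rho$ real. The quantity $e$ measures how far a particle is from sliding along the curve. All the estimates below are uniform on $B_-$.

\begin{lemma}\label{lem:acc}
In $B_-$ we have
\begin{equation}\label{eq:three}
D_ts=-\rho+O(|s|),\qquad D_t\rho=O(e),\qquad P_\xi=O(e).
\end{equation}
\end{lemma}

\begin{proof}
The first relation is the imaginary part of \eqref{eq:cU}. The same formula shows that both $c$ and $U$ equal $b+O(e)$. Since $U_\zeta$ is bounded, Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:DU}
D_tU=U_t+cU_\zeta=F(t,\zeta,U)+(c-U)U_\zeta=F(t,\xi,b)+O(e).
\end{equation}
As $F(t,\xi,b)$ is real, the second relation follows.

For the third, we apply $D_t$ to \eqref{eq:Vbar}. The derivative of the difference in the last term is
\[
Z_t^*(t,\zeta)-Z_t^*(t,\bar\zeta)+cZ^*_\zeta(t,\zeta)-\bar cZ^*_\zeta(t,\bar\zeta)=O(e).
\]
Therefore
\[
D_t\bar V=(D_tU)Z^*_\zeta-i\bigl(\gamma_{tt}+(c+U)\gamma_{t\zeta}+cU\gamma_{\zeta\zeta}\bigr)+O(e).
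\]
Here we may replace $\zeta$ by $\xi$, and both $c$ and $U$ by $b$, with an error $O(e)$. Using \eqref{eq:DU} and taking complex conjugates, we arrive at
\[
D_tV=F(t,\xi,b)Z_\zeta(t,\xi)+iQ(t,\xi,b)+O(e).
\]
By \eqref{eq:normal}, $D_tV+ig$ is thus a bounded real multiple of $iZ_\zeta(t,\xi)$, up to an error $O(e)$. Finally, the chain rule and \eqref{eq:euler} yield
\[
P_\xi=-\Re\bigl[(D_tV+ig)\,\overline{Z_\zeta(t,\zeta)}\bigr]=O(e).\qedhere
\]
\end{proof}

\subsection{Estimates along particle paths}
We label the surface particles near $(t_0,x_0)$ by their position at time $t_0$. That is, $\xi(t,\alpha)$ is the solution of
\[
\xi_t=\Re c\bigl(t,\xi+iN(t,\xi)\bigr),\qquad \xi(t_0,\alpha)=\alpha.
\]
The right-hand side is $C^1$, so $(t,\alpha)\mapsto(t,\xi)$ is a $C^1$ diffeomorphism near $(t_0,x_0)$. Let $n(t,\alpha)=N(t,\xi(t,\alpha))$, and write $\rho(t,\alpha)$ for the value of $\rho$ at the same particle. By \eqref{eq:bc}, differentiation in $t$ at fixed $\alpha$ is the material derivative. The first two relations in \eqref{eq:three} become
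\begin{equation}\label{eq:time}
|n_t+\rho|\le C_0|n|,\qquad |\rho_t|\le C_0(|n|+|\rho|).
\end{equation}

For $\alpha<x_0$ close to $x_0$ we have $(t_0,\alpha)\in\OO$, so $n=\rho=0$ there by Proposition~\ref{prop:burgers}. By continuity,
\begin{equation}\label{eq:start}
n(t_0,x_0)=\rho(t_0,x_0)=0.
\end{equation}
At this point of the surface $P_\xi=0$ by \eqref{eq:three}. The Taylor condition \eqref{eq:taylor} then shows that $P_s$ is bounded away from zero nearby. Differentiating $P(t,\xi+iN(t,\xi))=0$ gives $N_\xi=-P_\xi/P_s$. Together with the third relation in \eqref{eq:three}, this implies
\begin{equation}\label{eq:space}
|n_\alpha|\le C(|n|+|\rho|).
\end{equation}

Choose $T>0$ so small that $4C_0T\le1$ and that \eqref{eq:time} and \eqref{eq:space} hold for $|t-t_0|\le T$ and $|\alpha-x_0|\le T$. There is no bound for $\rho_\alpha$ analogous to \eqref{eq:space}. We make up for this by taking the maximum over time. Let
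\[
\mu(\alpha)=\max_{|t-t_0|\le T}|n(t,\alpha)|.
\]

\begin{lemma}\label{lem:sup}
There is a constant $C_1$ such that $|n(t,\alpha)|+|\rho(t,\alpha)|\le C_1\mu(\alpha)$ whenever $|t-t_0|\le T$ and $|\alpha-x_0|\le T$.
\end{lemma}

\begin{proof}
Fix $\alpha$, and let $E$ be the maximum of $|n|+|\rho|$ over $|t-t_0|\le T$. By the mean value theorem there is a time $t'$ in this interval at which $|n_t|\le\mu/T$. The first inequality in \eqref{eq:time} gives $|\rho(t',\alpha)|\le(C_0+1/T)\mu$. The second gives
\[
|\rho(t,\alpha)-\rho(t',\alpha)|\le2C_0TE\le E/2
\]
for all $t$ in the interval. Thus $E\le(1+C_0+1/T)\mu+E/2$, which proves the lemma.
\end{proof}

\subsection{End of the proof}
By \eqref{eq:time}, \eqref{eq:start} and Gronwall's inequality in $t$, the particle $\alpha=x_0$ stays on the curve. In other words, $n(t,x_0)=0$ for $|t-t_0|\le T$. We integrate \eqref{eq:space} from $x_0$, apply Lemma~\ref{lem:sup} and take the maximum over $t$. This gives
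\[
\mu(\alpha)\le C\,\Bigl|\int_{x_0}^{\alpha}\mu(\alpha')\,d\alpha'\Bigr|,\qquad|\alpha-x_0|\le T.
\]
A second application of Gronwall's inequality shows that $\mu\equiv0$. Hence $N$ vanishes near $(t_0,x_0)$, and this point belongs to $\OO$. The contradiction proves that $x_0=\infty$. The same reasoning applies to the left of $J$, and $t_0\in I$ was arbitrary. We have proved the following.

\begin{theorem}\label{thm:main}
Let $(\eta,V,P)$ be a $C^1$ solution of \eqref{eq:euler} and \eqref{eq:bc}, with constant vorticity, which satisfies the Taylor condition \eqref{eq:taylor}. Let $\gamma$ be an analytic profile. If $\eta=\gamma$ on $I\times J$ for some non-empty open interval $J$, then $\eta=\gamma$ on $I\times\R$.
\end{theorem}

\begin{corollary}\label{cor:unique}
Consider two irrotational waves of finite energy over the same bottom, and suppose that $\eta_1$ is an analytic profile. If $\eta_1=\eta_2$ on $I\times J$, then the waves coincide for all $t\in I$. In particular, an irrotational wave of finite energy with $\eta=0$ on $I\times J$ satisfies $\eta\equiv0$ and $V\equiv0$ for $t\in I$.
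\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the second wave with $\gamma=\eta_1$, and then Lemma~\ref{lem:energy}. For the last statement, take the state of rest as the first wave.
\end{proof}

For the existence of waves with analytic profiles we refer to \cite{ABZ}. Since $\gamma$ need not come from a wave, Theorem~\ref{thm:main} also rules out straight pieces of the surface, however they move.

\begin{corollary}
Let the elevation of a wave be of class $C^2$ and bounded in $x$ for each $t$. If $\eta(t,\cdot)$ is affine on $J$ for every $t\in I$, then the whole surface is horizontal for every $t\in I$.
\end{corollary}

\begin{proof}
On $I\times J$ we have $\eta=a_1(t)x+a_0(t)$ with $a_0,a_1\in C^2(I)$. The right-hand side is an analytic profile, so the identity holds for all $x$. Boundedness forces $a_1=0$.
\end{proof}

\emph{Remark.} The proof of Theorem~\ref{thm:main} uses gravity only through \eqref{eq:taylor}. Some condition of this kind is needed: for $g=0$, a fluid at rest with $P\equiv0$ can have any surface.

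Our results fall short of uniqueness for all pairs of smooth irrotational waves. The case left open is that in which neither elevation is an analytic profile, while the observed profiles are analytic almost everywhere in $J$ throughout some interval of time. The arguments are also strictly two-dimensional. We do not know whether a non-trivial three-dimensional wave of finite energy can keep a flat patch.

\end{document}
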